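# Exact Mott line, transition lines and gaps of two species hardcore bosons with a resonantly driven Rabi frequency

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the phase diagram of two species hardcore bosons on a chain whose Rabi frequency is driven at the first resonance [arXiv:2204.07739]. We show that the effective Hamiltonian is unitarily equivalent to the SO(4)-symmetric Hubbard chain with correlated hopping. On the line $J_0=J_1$ it is the Lieb–Wu chain, a Mott insulator for every $U>0$. The reported direct superfluid–dimer transition is replaced by a Mott strip, whose width tends to $\pi U/8$ at large hopping. We then go beyond the known first-order theory of the fermionic chain. Both Berezinskii–Kosterlitz–Thouless (BKT) lines are obtained to second order, and the exponentially small charge and spin gaps are obtained with their prefactors. No parameter is fitted.

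## I. Introduction

Periodic driving gives access to lattice models in which the hopping depends on the occupations of the two sites involved [1,2]. Zhong, Wang, Hu and Lin [3] derived such a model for two species hardcore bosons with a resonantly modulated Rabi frequency. At unit filling they found superfluid (SF), Mott-insulating (MI) and dimerized (DM) phases. They reported three BKT lines meeting at a tricritical point, with a direct SF–DM transition at large hopping.

Correlated hopping of fermions has been studied separately. The particle-hole symmetric chain is solvable when doublon–holon pairs cannot be created [4]. Its transition lines are known to first order in the interactions [5,6] and from exact diagonalization [7]. Second-order vertex corrections have been computed for chains with two-body interactions [8,9]. The present model also has a three-body term, which Ref. [6] reduced to two-body terms by dropping its normal-ordered part. That part contributes at second order. To our knowledge, neither the second-order lines nor the gap prefactors of this model have been derived.

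In Section II we prove that the bosonic and fermionic models are the same. In Section III we identify an exact Mott line, derive the transition lines and gaps, and compare them with published data. Section IV gives a summary and the limits of the results. The appendices contain the second-order calculation.

## II. Density-dependent hoppings as a Hubbard chain

The effective Hamiltonian of Ref. [3] is

$$
H=-\sum_l\,(J_0X_l+J_1Y_l)+U\sum_l n^a_ln^b_l, \tag{1}
$$

with

$$
\begin{aligned}
X_l&=(a_l^\dagger a_{l+1}+{\rm h.c.})\,[1-(n^b_l-n^b_{l+1})^2]+(a\leftrightarrow b),\\
Y_l&=(a_l^\dagger b_{l+1}+{\rm h.c.})\,(n^b_l-n^a_{l+1})^2+(a\leftrightarrow b).
\end{aligned}
$$

Here $U$ is the renormalized repulsion, called $\bar U$ in Ref. [3]. We take $J_0,J_1\ge0$ and $N=L$ atoms on $L$ sites, with $L$ even. We also write

$$
J=(J_0+J_1)/2,\qquad \delta=J_1-J_0 .
$$

Let $|0\rangle,|a\rangle,|b\rangle,|d\rangle$ be the states of one site, with $|d\rangle$ doubly occupied. In this basis, $X_l$ exchanges a singly occupied site with an empty or doubly occupied one, and annihilates all other bond states. The other term is

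$$
Y_l=(|d,0\rangle+|0,d\rangle)(\langle a,a|+\langle b,b|)+{\rm h.c.}
$$

On every site, apply the unitary that fixes $|0\rangle$ and $|d\rangle$ and sends

$$
|a\rangle\to\frac{|a\rangle+|b\rangle}{\sqrt2},\qquad |b\rangle\to i\,\frac{|a\rangle-|b\rangle}{\sqrt2}. \tag{2}
$$

It leaves $X_l$, $n^a_ln^b_l$ and $N$ unchanged, and it maps $|a,a\rangle+|b,b\rangle$ to $|a,b\rangle+|b,a\rangle$. So $Y_l$ becomes the ordinary hopping of one species, restricted to bonds on which the other species has unequal occupations.

The rotated Hamiltonian conserves each species separately. In the original variables, the extra conserved charge is $Q=i\sum_l(a_l^\dagger b_l-b_l^\dagger a_l)$. A Jordan–Wigner transformation for each species now gives

$$
H\cong-\sum_{l,\sigma}(c^\dagger_{l\sigma}c_{l+1,\sigma}+{\rm h.c.})\big[J_0+\delta\,(n_{l\bar\sigma}-n_{l+1,\bar\sigma})^2\big]+U\sum_ln_{la}n_{lb}. \tag{3}
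$$

Equation (3) is exact on an open chain. On a ring it holds in each sector $(N_a,N_b)$, with the boundary sign $(-1)^{N_\sigma-1}$ for species $\sigma$. It is the model of Refs. [4–7] with $t_{AA}=t_{BB}=J_0$ and $t_{AB}=J_1$.

Its symmetry is clearest in Majorana variables [10]. Put

$$
c_{la}=\tfrac12 i^l(\gamma^1_l+i\gamma^2_l),\qquad c_{lb}=\tfrac12 i^l(\gamma^3_l+i\gamma^4_l),\qquad \varepsilon^A_l=i\gamma^A_l\gamma^A_{l+1}.
$$

Then $c^\dagger_{la}c_{l+1,a}+{\rm h.c.}=(\varepsilon^1_l+\varepsilon^2_l)/2$ and $(n_{la}-n_{l+1,a})^2=(1+\varepsilon^1_l\varepsilon^2_l)/2$, and likewise for $b$. Up to a constant at fixed $N$,

$$
H\cong-\sum_l\Big[\frac J2\sum_A\varepsilon^A_l+\frac\delta4\sum_{A<B<C}\varepsilon^A_l\varepsilon^B_l\varepsilon^C_l+\frac U4\gamma^1_l\gamma^2_l\gamma^3_l\gamma^4_l\Big]. \tag{4}
$$

The sum $T=\sum_A\varepsilon^A_l$ is O(4) invariant, and the triple sum equals $(T^3-10T)/6$. Hence the open boson chain has a hidden SO(4) symmetry. Its generators are the spin $\mathbf S$ and the charge pseudospin $\boldsymbol\eta$, with $S^z=Q/2$ and $\eta^z=(N-L)/2$. The reflection $\gamma^4\to-\gamma^4$ exchanges $\mathbf S$ and $\boldsymbol\eta$ and reverses $U$.

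We define $\Delta_s$ and $\Delta_c$ as the lowest excitation energies with $S=1$ and $\eta=1$, respectively, as $L\to\infty$.

## III. Quantum phase diagram

### A. The exact Mott line

At $J_0=J_1=J$, Eq. (3) is the ordinary Hubbard chain. By its Bethe ansatz solution [11,12], at half filling and for every $U>0$ it is undimerized, has $\Delta_s=0$, and has

$$
\Delta_c=\frac{16J^2}{U}\int_1^\infty\frac{\sqrt{y^2-1}\,dy}{\sinh(2\pi Jy/U)}>0,\qquad 
\Delta_c\simeq\frac8\pi\sqrt{JU}\,e^{-2\pi J/U}\quad(U\ll J). \tag{5}
$$

**The whole line $J_0=J_1$ therefore belongs to the MI phase.** In particular, the superfluid that grows out of the axis $J_1=0$ cannot extend to $J_1\ge J_0$.

This contradicts the diagram of Ref. [3]. There, at $U=1$ and $J_1=1.5$, the superfluid is reported for all $J_0>1.28(4)$, a range that includes $J_0=J_1$. At that point Eq. (5) gives $\Delta_c\approx2.6\times10^{-4}$. The corresponding length $2J/\Delta_c$ is about $10^4$ sites, far beyond the sizes $L\le200$ studied there.

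### B. Perturbation analysis

We now expand in $U/J$ and $\delta/J$. This covers the neighborhood of the diagonal at large hopping, where the direct transition was reported.

In the free ground state $\langle\varepsilon^A_l\rangle=\mu=2/\pi$. Write $\varepsilon=\mu+\tilde\varepsilon$ and $\lambda=\delta/4$. Up to a constant, Eq. (4) becomes $H_0+\sum_lV_l$, where

$$
\begin{aligned}
H_0&=-\frac t2\sum_{l,A}\tilde\varepsilon^A_l,\qquad t=J+\frac{6\delta}{\pi^2},\\
V_l&=-2\mu\lambda\sum_{A<B}\tilde\varepsilon^A_l\tilde\varepsilon^B_l-\lambda\sum_{A<B<C}\tilde\varepsilon^A_l\tilde\varepsilon^B_l\tilde\varepsilon^C_l-\frac U4\gamma^1_l\gamma^2_l\gamma^3_l\gamma^4_l .
\end{aligned} \tag{6}
$$

At low energy the spin and charge sectors decouple. The only marginal interaction between right and left movers allowed by SO(4) is [10]

$$
-2g_s\,\mathbf S_R\cdot\mathbf S_L-2g_c\,\boldsymbol\eta_R\cdot\boldsymbol\eta_L . \tag{7}
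$$

A sector is gapless if its coupling is positive, and gapped if it is negative. The SF phase has $g_s,g_c>0$, the MI phase has $g_c<0<g_s$, and the DM phase has $g_s,g_c<0$ [5].

Appendices A and B compute both couplings to second order. With an infrared momentum cutoff $k_0$, the result for $\nu=s,c$ is

$$
g_\nu(k_0)=g_\nu-\frac{\mathcal L}{4\pi t}\,g_\nu^2,\qquad \mathcal L=\int_{k_0}^{\pi-k_0}\frac{dk}{\sin k}, \tag{8}
$$

$$
\boxed{\;g_{s,c}=\pm U\Big(1-\frac{2\delta}{3t}\Big)-\frac{16}{\pi}\,\delta+C\,\frac{\delta^2}{t}\;} \tag{9}
$$

The upper sign belongs to $g_s$. The constant is

$$
C=\frac{244}{9\pi}-\frac{368/3+4I}{\pi^3}\approx4.60,
$$

where

$$
I=\int_{\substack{k_i>0\\ k_1+\dots+k_4=\pi}}\frac{(\sin k_1-\sin k_2)^2}{\sum_i\sin k_i}\,dk_1dk_2dk_3\approx0.56. \tag{10}
$$

The linear terms of Eq. (9) agree with Refs. [5,6]. The quadratic terms are new.

**Transition lines.** The spin gap opens on the line $g_s=0$, which is

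$$
U=U_s(\delta)=\frac{16}{\pi}\delta-\kappa\,\frac{\delta^2}{J}+O(\delta^3/J^2),\qquad 
\kappa=C-\frac{32}{3\pi}\approx1.21. \tag{11}
$$

The charge gap opens on $U=-U_s(\delta)$. At fixed $U>0$ the two lines are

$$
\boxed{\;\delta_\pm=\pm\frac{\pi U}{16}+\frac{\kappa\pi^3}{4096}\frac{U^2}{J}+O(U^3/J^2)\;} \tag{12}
$$

The system is superfluid for $\delta<\delta_-$, Mott insulating for $\delta_-<\delta<\delta_+$, and dimerized for $\delta>\delta_+$. The Mott strip has width $\pi U/8+O(U^3/J^2)$, and its center is displaced towards $J_1>J_0$.

Higher orders cannot close the strip. The reflection below Eq. (4) gives $g_c(U)=g_s(-U)$ to all orders. Thus $g_s-g_c$ is odd in $U$, and equals $2U$ times a series starting with 1. At weak coupling the two couplings vanish together only at $U=\delta=0$.

**Gaps.** First-order couplings fix a gap only up to a constant factor, because they appear in the denominator of an exponent. Equation (9) fixes that factor. We use the method of matching to the Bethe ansatz employed by Penc and Mila [13].

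The velocities are $v_{s,c}=2t\mp U/2\pi$ to first order. The normal-ordered terms proportional to $\lambda$ do not shift them, since they contain no marginal interaction among movers of a single chirality. Let $y_\nu=g_\nu(k_0)/\pi v_\nu$. For $y_\nu<0$, the two-loop renormalization group gives

$$
\Delta_\nu\simeq A_0\,v_\nu k_0\,|y_\nu|^{1/2}e^{-1/|y_\nu|},
$$

where $A_0$ does not depend on the lattice model. Two models whose $y_\nu$ agree to second order therefore have the same gap, to leading order.

Compare the spin sector with a Hubbard chain of hopping $t$ and interaction $u<0$. Its coupling is given by Eqs. (8) and (9) at $\delta=0$. Its spin gap is Eq. (5) with $U\to|u|$ and $J\to t$. Equality of $y_s$ requires

$$
\frac{u}{2t-u/2\pi}=\frac{g_s}{2t-U/2\pi}.
$$

Since $U-g_s=16\delta/\pi$ at first order, this gives $u=g_s[1+4\delta/(\pi^2t)]$ to second order. The charge sector follows from $U\to-U$. Therefore

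$$
\boxed{\;\Delta_\nu\simeq\frac8\pi\sqrt{J|g_\nu|}\;\exp\Big[-\frac{2\pi\,(J+2\delta/\pi^2)}{|g_\nu|}\Big]\qquad(g_\nu<0)\;} \tag{13}
$$

with $g_\nu$ from Eq. (9). The ratio of the two sides tends to 1 as $U/J,\delta/J\to0$ along any ray on which the linear part of $g_\nu$ is negative.

Equation (13) gives the charge gap of the MI phase and both gaps of the DM phase. At exact resonance, $U=0$, and for $\delta>0$, it reads

$$
\Delta_s=\Delta_c\simeq\frac{32}{\pi^{3/2}}\,e^{-1/4-\pi^3C/128}\sqrt{J\delta}\;e^{-\pi^2J/8\delta}\approx1.47\sqrt{J\delta}\;e^{-\pi^2J/8\delta}. \tag{14}
$$

### C. Comparison with published numerical results

Ref. [7] provides a test of $\kappa$. At $J_0=1$ it reports $U_s=-2.051$ for $J_1=0.6$. It also reports a charge transition at $U=-1.702$ for $J_1=1.4$, which means $U_s=1.702$ there. The part of $U_s$ that is even in $\delta$ is thus $-0.175$ at $|\delta|=0.4$.

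First-order theory gives zero for this quantity. Equation (11) gives $-0.193$, up to terms of order $\delta^4$. The odd part is $1.877$, against the first-order value $2.037$. That difference starts at order $\delta^3$, which we have not computed.

On the cut $U=1$, $J_1=1.5$ of Ref. [3], Eq. (12) places the DM–MI transition at $J_0\approx1.30$ and the MI–SF transition at $J_0\approx1.69$. The value $1.28(4)$ found there matches the first of these. It marks the edge of the DM phase, and the neighboring phase is the Mott insulator.

The SF boundary of Ref. [3] was located by crossings between the level with $N=L\pm1$ and neutral levels. On the true SF–MI line, the former has scaling dimension $1/4$, while all neutral excitations have dimension at least $1/2$. A crossing can occur only inside the insulator, where $\Delta_c\sim J/L$. By Eq. (13), this requires $|g_c|\sim2\pi J/\ln L$. Such crossings drift logarithmically, so a power-law extrapolation is unreliable. The appropriate crossing is between the dimer singlet and the $\eta$ triplet at $N=L$ [14]. By Eq. (7), their splitting is proportional to $g_c$.

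## IV. Summary and Discussion

The resonantly driven boson chain is a Hubbard chain with correlated hopping, and it has a hidden SO(4) symmetry. Its diagonal $J_0=J_1$ is Mott insulating for all $U>0$. At large hopping, the SF and DM phases are separated by the strip (12) and meet only at $U=0$. For both the bosonic and the fermionic model, Eqs. (11)–(14) extend the first-order theory to second-order transition lines and to gaps with absolute normalization.

These results have different standing. The equivalence (3) is an operator identity. The Mott line rests on the Bethe ansatz. Equations (9)–(14) are weak-coupling expansions within the standard renormalization group, and we do not claim mathematical bounds on their remainders. They do not exclude further multicritical points at strong coupling away from the diagonal, although Ref. [7] finds none.

The cosine drive of Ref. [3] gives $J_1/J_0=\mathcal J_1(2K_\Omega)\le0.582$, where $\mathcal J_1$ is the Bessel function. Both Eq. (12) and the data of Ref. [7] place the DM phase at $J_1>J_0$. Observing it therefore calls for a protocol that also suppresses $J_0$.

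## Appendix A: The second-order vertex

Set $2t=1$ and $L=\infty$. Each flavor of $H_0$ has modes $0<k<\pi$ with energy $e_k=\sin k$. Its propagator is

$$
G_x(\tau)=\frac1\pi\int_0^\pi dk\,e^{ikx-\tau e_k}\quad(\tau>0),\qquad G_x(-\tau)=-G_{-x}(\tau).
$$

To put the external legs at the Fermi points, shift $\gamma_x\to\gamma_x+\mathsf R+s\mathsf L$. Here $s=(-1)^x$, and $\mathsf R,\mathsf L$ are constant Grassmann variables, one pair for each flavor. With $m=-2i\mathsf R\mathsf L$,

$$
\tilde\varepsilon_x\to\tilde\varepsilon_x+sm+i\mathsf R(\gamma_{x+1}-\gamma_x)+is\mathsf L(\gamma_{x+1}+\gamma_x).
$$

For the shifted fields of one flavor at $(x,\tau)$ and $(0,0)$, Wick's theorem gives

$$
\langle\tilde\varepsilon_x\tilde\varepsilon_0\rangle=q+pm,\qquad
\langle\gamma_x\tilde\varepsilon_0\rangle=w\mathsf R+s\bar w\mathsf L,\qquad
\langle\gamma_x\gamma_0\rangle=G_x+\tfrac i2(1-s)m,
$$

where

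$$
q=G_x^2-G_{x+1}G_{x-1},\qquad p=\tfrac i2(1+s)(G_{x+1}-G_{x-1}),\qquad w=i(G_x-G_{x-1}).
$$

Write $[f]=\int_{-\infty}^\infty d\tau\sum_xf$, with the sum taken first. This order gives the forward amplitude that enters the level splittings of a ring, and hence the couplings in Eq. (7).

The effective interaction is $\langle V_0\rangle-\frac12[\langle V_xV_0\rangle_c]$. Since $V$ has no quadratic part, self-energy insertions affect the vertex only at third order. Let $\Gamma$ be the coefficient of $m^1m^2=4\mathsf R^1\mathsf R^2\mathsf L^1\mathsf L^2$, and let $-\tilde U/4$ be that of $\mathsf R^1\mathsf R^2\mathsf L^3\mathsf L^4$. We have $\eta^z_R,S^z_R=\frac i4(\mathsf R^1\mathsf R^2\pm\mathsf R^3\mathsf R^4)$, and likewise for left movers. Comparison with Eq. (7) gives

$$
g_{s,c}(k_0)=16\Gamma\pm\tilde U. \tag{A1}
$$

In a product of two $\lambda$ vertices, a shared flavor contributes $q+pm$. An unshared flavor contributes $sm$ at $x$, or $m$ at $0$. The complete list of terms proportional to $m^1m^2$ is:

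| Flavors at $x$; at $0$ | Equivalent choices | Contribution of each, divided by $\lambda^2$ |
|---|---|---|
| 12; 12 | 1 | $4\mu^2p^2$ |
| 13; 23 | 4 | $4\mu^2sq$ |
| 13; 123 | 4 | $2\mu\,pq$ |
| 123; 13 | 4 | $2\mu\,spq$ |
| 123; 123 | 2 | $p^2q$ |
| 134; 234 | 2 | $sq^2$ |

Using $sp=p$, and adding the product of two $U$ vertices, we find

$$
\Gamma=-2\mu\lambda-\frac{\lambda^2}2\big[4\mu^2(p^2+4sq)+16\mu\,pq+2p^2q+2sq^2\big]+\frac{U^2}{64}\big[(1-s)G^2\big]. \tag{A2}
$$

The mixed product of a $U$ vertex and a $\lambda$ vertex renormalizes $U$. A shared flavor contributes $w\mathsf R+s\bar w\mathsf L$, and any other flavor contributes $\mathsf R+s\mathsf L$. Summing over the six pairs and four triples of flavors gives

$$
\tilde U=U+U\lambda\big[2\mu(w^2+\bar w^2+4|w|^2)+2|w|^2(w+\bar w)\big]. \tag{A3}
$$

The integrals, evaluated in Appendix B, are

$$
\begin{gathered}
[G^2]=[w^2]=0,\quad [sG^2]=\frac{2\mathcal L}\pi,\quad [|w|^2]=\frac{4\mathcal L}\pi,\quad [sq]=\frac{4(\mathcal L-2)}\pi,\quad [p^2]=\frac8\pi,\\
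[|w|^2w]=-\frac43,\qquad [pq]=\frac{32}{\pi^2}-4,\qquad [p^2q+sq^2]=\frac8{\pi^3}\Big(I+\frac{11\pi^2}9-\frac{28}3\Big).
\end{gathered} \tag{A4}
$$

In Eq. (A1), the terms containing $\mathcal L$ add up to $-(\mathcal L/2\pi)(\pm U-32\mu\lambda)^2$. This perfect square reproduces the one-loop flow (8) and checks the flavor counting. It also shows that the transition lines do not depend on the cutoff.

The remaining second-order terms are

$$
\mp\frac{16}3U\lambda+\lambda^2\Big\{\frac{768\mu^2}\pi-128\mu\,[pq]-16\,[p^2q+sq^2]\Big\}.
$$

Substituting $\lambda=\delta/4$ and restoring the factor $1/2t$ gives Eq. (9).

## Appendix B: Integrals

For $\tau>0$, with all momenta in $(0,\pi)$,

$$
\begin{aligned}
q&=\frac1{\pi^2}\int dk_1dk_2\,\big(1-\cos(k_1-k_2)\big)\,e^{i(k_1+k_2)x-\tau(e_1+e_2)},\\
p&=-\frac{1+s}\pi\int dk\,e_k\,e^{ikx-\tau e_k},\qquad 
w=-\frac2\pi\int dk\,\sin\frac k2\;e^{ik(x-1/2)-\tau e_k}.
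\end{aligned}
$$

The sum over $x$ sets the total momentum to $0$ modulo $2\pi$, or to $\pi$ when a factor $s$ is present. The integral over $\tau$ gives $2/E$, where $E=\sum_ie_i$.

**Two lines.** Two momenta in $(0,\pi)$ cannot add to $0$ modulo $2\pi$, so $[G^2]=[w^2]=0$. The other entries in the first row of (A4) are, in order,

$$
\frac2\pi\int\frac{dk}{\sin k},\qquad\frac8\pi\int\frac{\sin^2(k/2)}{\sin k}\,dk,\qquad\frac4\pi\int\frac{\cos^2k}{\sin k}\,dk,\qquad\frac4\pi\int\sin k\,dk .
$$

**Three lines.** Put $k_1=2\alpha$ and $k_2=2\beta$, so that $E=4\cos\alpha\cos\beta\sin(\alpha+\beta)$. Let $\triangle$ denote the region $\alpha,\beta>0$, $\alpha+\beta<\pi/2$. Then

$$
\begin{aligned}
[|w|^2w]&=-\frac{32}{\pi^2}\int_\triangle\tan\alpha\tan\beta=-\frac{32}{\pi^2}\cdot\frac{\pi^2}{24},\\
[pq]&=-\frac{32}{\pi^2}\int_\triangle(1-\tan\alpha\tan\beta)\sin^2(\alpha-\beta)=-\frac{32}{\pi^2}\Big\{\Big(\frac{\pi^2}{16}-\frac14\Big)-\Big(\frac34-\frac{\pi^2}{16}\Big)\Big\}.
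\end{aligned}
$$

**Four lines.** The total momentum is $\pi$, $2\pi$ or $3\pi$. The first and last cases contribute equally. For total momentum $\pi$, the numerators of $p^2q$ and $sq^2$ combine as

$$
\big(1-\cos(k_1-k_2)\big)\big(2e_3e_4+1-\cos(k_3-k_4)\big)=(e_1-e_2)^2 .
$$

Hence $[p^2q+sq^2]=8(I+K)/\pi^3$, where

$$
K=\int_{\sum k_i=2\pi}\frac{e_3e_4\,\big(1-\cos(k_1-k_2)\big)}E\,dk_1dk_2dk_3 .
$$

Put $k_{1,2}=\sigma\pm(\alpha+\beta)$ and $k_{3,4}=\pi-\sigma\pm(\alpha-\beta)$, so that $E=4\sin\sigma\cos\alpha\cos\beta$. Symmetrize between the two pairs of momenta and integrate over $\alpha+\beta<\sigma<\pi/2$. This gives $K=32(F_1+F_2)$, with

$$
\begin{aligned}
F_1&=\int_\triangle\cos(\alpha+\beta)\,\frac{\cos\alpha\,\sin^2\beta}{\cos\beta}=\frac{\pi^2}{32}-\frac18,\\
F_2&=\int_\triangle\ln\tan\frac{\alpha+\beta}2\;\frac{(\cos^2\alpha-\cos^2\beta)^2}{2\cos\alpha\cos\beta}\\
&=\int_0^{\pi/2}d\theta\,\ln\tan\frac\theta2\;\sin^2\theta\,(\theta\cos\theta-\sin\theta-\sin\theta\ln\cos\theta).
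\end{aligned}
$$

Integrating by parts, with $c=\cos\theta$,

$$
F_2=-\int_0^{\pi/2}\frac{d\theta}{\sin\theta}\Big\{\frac{\theta\sin^3\theta+c-c^3}3+\Big(c-\frac{c^3}3\Big)\ln c\Big\}=\frac{\pi^2}{144}-\frac16 .
$$

Thus $K=11\pi^2/9-28/3$.

**The value of $I$.** On the simplex of Eq. (10), the moments $M_n=\int(e_1-e_2)^2E^n$ are elementary:

$$
M_0=\frac{\pi^3}6-\frac{5\pi}4,\qquad M_1=\frac{5\pi^2}3-\frac{368}{27},\qquad M_2=\frac{7\pi^3}{24}-\frac{51\pi}{64}.
$$

The Cauchy–Schwarz inequality gives $I\ge M_0^2/M_1\approx0.546$. The relative variance of $E$ is only $0.021$, and expanding $1/E$ about its mean to second order gives $I\approx M_0^3M_2/M_1^3\approx0.557$. This estimate enters only the decimal values quoted above. A change of $0.01$ in $I$ changes $C$ and $\kappa$ by about $0.001$.
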